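\documentclass[a4paper]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setenumerate{label=\normalfont{(\alph*)}, itemsep=3pt, topsep=4pt}
\usepackage{hyperref}
\usepackage{cleveref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{algo}[theorem]{Algorithm}
\Crefname{algo}{Algorithm}{Algorithms}

\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\inv}{Inv}
\DeclareMathOperator{\hgt}{ht}
\newcommand{\sref}{\mathcal{S}}
\newcommand{\wo}{{w_\circ}}
\newcommand{\Q}{\mathrm{Q}}
\newcommand{\SC}{\mathcal{SC}}
\newcommand{\Cplus}[2]{\mathcal{C}^+(#1,#2)}
\newcommand{\Eplus}[2]{\mathcal{E}^+(#1,#2)}
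\newcommand{\Eminus}[2]{\mathcal{E}^-(#1,#2)}
\newcommand{\Dfn}[1]{\emph{\bfseries #1}}

\title[Bruhat cones, Boolean intervals and magic words]{Bruhat cones, Boolean intervals and magic words\\ for simply-laced Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We prove that a Bruhat interval $[v,w]$ in a finite simply-laced Coxeter group is Boolean if and only if some reduced word for~$w$ has exactly one subword with product~$v$, and that this fails in every other Coxeter group of finite rank.
  This settles Elek's conjectures on magic words.
  The proof compares the labels of Bruhat covers with the labels of descents modulo a Bruhat cone.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
\label{sec:intro}

This paper classifies the Boolean intervals in the Bruhat order of the finite simply-laced Coxeter groups.
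Each of them turns out to consist of the subwords of one reduced word that contain one fixed subword.
The reduced word is built one letter at a time, and the existence of the next letter is proved by evaluating a linear functional on a Bruhat cone.

\medskip

Boolean intervals, also called Bruhat hypercubes, were considered by Reading, who asked how large they can be~\cite{Rea02}.
Ellenberg, Libedinsky, Plaza, Simental and Williamson found one of rank $m2^{m-1}$ in the symmetric group on~$2^m$ letters~\cite{ELPSW26}, and Klein showed that this rank is optimal~\cite{Kle26}.
They also arise in the study of smooth toric Richardson varieties, first for the usual torus in work of Lee, Masuda and Park~\cite{LMP21} and then for larger tori in~\cite{GKS26,BGS26,GG26}.
Among the Bruhat intervals that are lattices, they are the ones with trivial Kazhdan--Lusztig polynomial~\cite[Theorem~1.2]{GG26}.

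\medskip

Magic words were introduced by Elek as a source of such intervals~\cite{Ele26}.
A magic word for $[v,w]$ is a reduced word for~$w$ with a unique subword for~$v$, and its existence forces $[v,w]$ to be Boolean~\cite[Corollary~3.2]{Ele26}.
Elek conjectured the converse~\cite[Conjecture~3.3]{Ele26}.
He also proposed to search for a magic word by removing descents of~$w$, and conjectured that this search reaches $[e,e]$ whenever the interval is Boolean~\cite[Conjecture~3.9]{Ele26}.
We determine all Coxeter groups for which these statements hold.
They are true in the finite types $A$, $D$ and~$E$ and their products, and false otherwise.

\medskip

Bruhat cones are spanned by the labels of the atoms of a Bruhat interval and go back to Dyer~\cite{Dye94}.
Jahn and Stump connected them to the subword complexes of Knutson and Miller~\cite{KM04}.
They showed that a Bruhat cone is the intersection of the cones over all root configurations, and that its rays record the vertices that cannot be flipped~\cite{JS21}.
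In this language, we look for a reduced word in which nothing can be flipped, so that the intersection has a single term.
Our argument resembles theirs in using containments in Bruhat cones and linear functionals that are non-negative on these cones.
In~\cite{JS21} the word is given and the functional selects a facet.
Here the word itself has to be found.

\medskip

\Cref{sec:background} fixes notation and collects known facts.
\Cref{sec:descents} contains the main argument, for which~$W$ is finite and simply-laced.
We call an interval \emph{slim} if none of its subintervals of rank three has more than three atoms.
All Boolean intervals are slim.
\begin{itemize}
  \item \Cref{thm:removable} shows that the top element of a slim interval, unless it is the identity, has a descent that can be removed.
  \item \Cref{prop:domination} shows that every label of a lower cover of~$y$ can be moved to the label of a descent of~$y$ by adding a vector in the Bruhat cone of $[y,\wo]$.
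  \item \Cref{prop:testelement} uses the height functional to select the element~$y$ to which this is applied.
\end{itemize}
\Cref{sec:magic} draws the consequences.
\begin{itemize}
  \item \Cref{thm:main} shows that all Boolean intervals of a Coxeter group of finite rank have magic words if and only if the group is finite and simply-laced.
  \item \Cref{thm:algorithm} shows that in these groups the recursive search succeeds on all slim intervals, whichever choices are made.
  \item \Cref{cor:classification} gives the resulting classification of Boolean intervals.
  \item \Cref{cor:KL} identifies the slim intervals of these groups as those in which all Kazhdan--Lusztig polynomials are trivial.
\end{itemize}

\section{Background on Bruhat order, Bruhat cones and magic words}
\label{sec:background}

Throughout, $(W,\sref)$ is a Coxeter system with~$\sref$ finite and with length function~$\ell$.
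It is \Dfn{simply-laced} if $st$ has order at most three for all $s,t \in \sref$.
Our general references are~\cite{BB05,Hum90}.

\subsection{Bruhat order}

We write $\leq$ for the Bruhat order and $\prec$ for its cover relation.
A generator $s \in \sref$ is a \Dfn{descent} of~$w$ if $ws < w$, and an \Dfn{ascent} otherwise.
Every word in~$\sref$ contains a reduced word for its product, and a reduced word for~$y$ contains a reduced word for~$x$ if and only if $x \leq y$.
We use the lifting property~\cite[Proposition~2.2.7]{BB05} in the following form.
If~$s$ is a descent of~$y$, then for all $x \in W$
\begin{equation}
\label{eq:lifting}
  x \leq y \quad\Longleftrightarrow\quad \min\{x,xs\} \leq ys \quad\Longleftrightarrow\quad \max\{x,xs\} \leq y.
\end{equation}
The same holds with multiplication on the left.

The \Dfn{rank} of an interval $[x,y]$ is $\ell(y)-\ell(x)$.
An interval of rank two has exactly two atoms~\cite[Lemma~2.7.3]{BB05}, so an interval of rank three has as many atoms as coatoms.
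An interval is \Dfn{Boolean} if it is isomorphic to the lattice of subsets of a finite set.
It is \Dfn{slim} if each of its subintervals of rank three has at most three atoms.

The next two lemmas are well known, and we include their short proofs.

\begin{lemma}
\label{lem:product}
  Let $x \leq y$ and let~$s$ be an ascent of both~$x$ and~$y$ with $xs \not\leq y$.
  Then
  \[
    [xs,ys] \cong [x,y] \quad\text{and}\quad [x,ys] \cong [x,y] \times \{0<1\}.
  \]
\end{lemma}

\begin{proof}
  If~$s$ were a descent of some $z \in [x,y]$, then~\eqref{eq:lifting} would give $xs \leq z \leq y$.
  So~$s$ is an ascent of every $z \in [x,y]$, and $zs \in [xs,ys]$ by~\eqref{eq:lifting}.
  Conversely, $\min\{z,zs\} \in [x,y]$ for every $z \in [x,ys]$.
  Hence $[x,ys]$ is the disjoint union of $[x,y]$ and $[x,y]s = [xs,ys]$.
  For $z,z' \in [x,y]$, the relations $z \leq z'$, $z \leq z's$ and $zs \leq z's$ are equivalent by~\eqref{eq:lifting}, while $zs \leq z'$ never holds.
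\end{proof}

For $J \subseteq \sref$, let $W_J$ be the subgroup generated by~$J$.

\begin{lemma}[see \cite{Deo87}]
\label{lem:coset}
  Let $v \in W$ and let~$p$ be the shortest element of $pW_J$.
  The set $\{x \in W_J \mid v \leq px\}$ is empty or of the form $\{x \in W_J \mid x_0 \leq x\}$ with $x_0 \in W_J$.
\end{lemma}

\begin{proof}
  For $p = e$ the set is empty unless $v \in W_J$, and then we take $x_0 = v$.
  Otherwise choose $r \in \sref$ with $rp < p$.
  Then $rp$ is shortest in its coset and $rpx < px$ for all $x \in W_J$.
  By the left version of~\eqref{eq:lifting}, $v \leq px$ is equivalent to $\min\{v,rv\} \leq rpx$, and we conclude by induction on~$\ell(p)$.
\end{proof}

\subsection{Roots and Bruhat cones}
\label{sec:roots}

In this subsection, $W$ is finite and simply-laced with longest element~$\wo$.
Its Coxeter diagram is a forest.
Let $\Phi = \Phi^+ \sqcup \Phi^-$ be its root system with simple roots~$\alpha_s$ for $s \in \sref$.
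We normalize $\langle \beta,\beta \rangle = 2$ for all roots, so that $s_\beta(\lambda) = \lambda - \langle \lambda,\beta \rangle\beta$.
For roots $\beta \neq \pm\beta'$ we have $\langle \beta,\beta' \rangle \in \{-1,0,1\}$, and $\beta+\beta'$ is a root if and only if $\langle \beta,\beta' \rangle = -1$.
In any positive system, a root that is not simple is a sum of two roots of that system.
The \Dfn{height} is the linear functional with $\hgt(\alpha_s) = 1$ for all $s \in \sref$.

The \Dfn{inversion set} of~$y$ is
\[
  \inv(y) = \Phi^+ \cap y(\Phi^-) = \{\beta \in \Phi^+ \mid s_\beta y < y\}.
\]
The \Dfn{label} of a cover $x \prec s_\beta x$ is the positive root~$\beta$.
A generator~$t$ is a descent of~$y$ if and only if $-y(\alpha_t) \in \Phi^+$, and this root is then the label of $yt \prec y$.
For $x \leq y$, the labels of the atoms and of the coatoms of $[x,y]$ form the sets
\[
  \Eplus{x}{y} = \{\beta \in \Phi^+ \mid x \prec s_\beta x \leq y\}, \qquad
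  \Eminus{x}{y} = \{\beta \in \Phi^+ \mid x \leq s_\beta y \prec y\},
\]
and $\Cplus{x}{y} = \cone\Eplus{x}{y}$ is the \Dfn{Bruhat cone} of the interval.

\begin{lemma}[{\cite{Dye94}, see also \cite[Lemma~3.2]{JS21}}]
\label{lem:dyer}
  Let $x \leq y$.
  \begin{enumerate}
    \item\label{it:rays} Every root in $\Eplus{x}{y}$ spans an extremal ray of $\Cplus{x}{y}$.
    \item\label{it:edges} Every $\beta \in \Phi^+$ with $x < s_\beta x \leq y$ lies in $\Cplus{x}{y}$.
  \end{enumerate}
\end{lemma}

Part~\ref{it:edges} gives
\begin{equation}
\label{eq:topcone}
  \Cplus{y}{\wo} = \cone\big(\Phi^+ \setminus \inv(y)\big).
\end{equation}

\subsection{Subword complexes and magic words}

Let $\Q = s_1 \dots s_m$ be a reduced word for~$w$ and let $v \leq w$.
Subwords of~$\Q$ are identified with their sets of positions.
The facets of the \Dfn{subword complex} $\SC(\Q,v)$ are the complements of the subwords that are reduced words for~$v$~\cite{KM04}.
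We call~$\Q$ a \Dfn{magic word} for $[v,w]$ if exactly one of its subwords, reduced or not, has product~$v$.
Any of the three conditions below may serve as the definition.
That a magic word gives a Boolean interval through the bijection in~\ref{it:bijection} is Elek's result~\cite[Corollary~3.2]{Ele26}.

\begin{proposition}
\label{prop:magic}
  Let~$W$ be any Coxeter group, let~$\Q$ be a reduced word for~$w$ and let $v \leq w$.
  The following are equivalent:
  \begin{enumerate}
    \item\label{it:magic} $\Q$ is a magic word for $[v,w]$.
    \item\label{it:boolean} $\SC(\Q,v)$ has a single facet and $[v,w]$ is Boolean.
    \item\label{it:bijection} $\SC(\Q,v)$ has a single facet~$I$, all subwords containing the complement of~$I$ are reduced, and taking products is a poset isomorphism from these subwords onto $[v,w]$.
  \end{enumerate}
\end{proposition}

\begin{proof}
  Assume~\ref{it:magic}.
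  There is then a single facet, and we show that $[v,w]$ is Boolean by induction on~$\ell(w)$, the case $w = e$ being clear.
  Write $\Q = \Q's$ and $v' = \min\{v,vs\}$.
  The subwords of~$\Q$ with product~$v$ correspond to the subwords of~$\Q'$ with product~$v'$ or~$v's$.
  As $v' \leq ws$, the word~$\Q'$ is magic for $[v',ws]$ and $v's \not\leq ws$.
  \Cref{lem:product} now gives~\ref{it:boolean}.

  Assume~\ref{it:boolean} and let~$I$ be the facet.
  Every $z \in [v,w]$ has a reduced subword in~$\Q$, which contains a reduced word for~$v$ and hence the complement of~$I$.
  There are $2^{|I|}$ subwords containing this complement, and $[v,w]$ has $2^{|I|}$ elements.
  So all these subwords are reduced and each $z \in [v,w]$ has exactly one reduced subword in~$\Q$.
  The bijection and its inverse preserve the order by the subword property, which proves~\ref{it:bijection}.

  Finally, assume~\ref{it:bijection}.
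  A subword with product~$v$ contains a reduced word for~$v$ and thus the complement of~$I$.
  It equals this complement by injectivity, which proves~\ref{it:magic}.
\end{proof}

For finite~$W$ and a facet~$I$, the \Dfn{root function} $\mathsf{r}(I,k)$ is the image of~$\alpha_{s_k}$ under the product of the letters of~$\Q$ at the positions $j < k$ with $j \notin I$~\cite{CLS14}.
A position $i \in I$ is \Dfn{flippable} if $I \setminus \{i\}$ lies in a second facet.
Jahn and Stump proved in~\cite[Theorem~3.1 and Proposition~3.9]{JS21} that
\begin{align}
  \Cplus{v}{w} &= \textstyle\bigcap_I \cone\{\mathsf{r}(I,i) \mid i \in I\}, \label{eq:JScone}\\
  \Eplus{v}{w} &= \{\mathsf{r}(I,i) \mid I \text{ a facet and } i \in I \text{ not flippable}\}, \label{eq:JSrays}
\end{align}
where the intersection runs over all facets of $\SC(\Q,v)$.

\subsection{Running examples}

We abbreviate words in $s_1,s_2,\dots$ by their sequences of indices.

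\begin{example}[Type $A_2$]
\label{ex:A2}
  The interval $[s_1,s_1s_2s_1]$ has rank two.
  The word $212$ is magic for it, while $121$ contains two reduced words for~$s_1$.
\end{example}

\begin{example}[Type $A_3$]
\label{ex:A3}
  Let $v = s_2$ and $w = s_1s_3s_2s_1s_3$.
  The word $13213$ is magic, so $[v,w]$ is Boolean of rank four.
  Its facet is $\{1,2,4,5\}$, with roots $\alpha_1,\ \alpha_3,\ \alpha_1+\alpha_2,\ \alpha_2+\alpha_3$.
  The reduced word $12321$ for~$w$ is not magic.
  On the other hand, $[s_2,s_2s_1s_3s_2]$ has rank three and four atoms, so it is not slim.
  Both reduced words for its top element contain~$s_2$ twice.
\end{example}

\section{Removable descents from Bruhat cones}
\label{sec:descents}

Let $v \leq w$.
A descent~$s$ of~$w$ is \Dfn{removable} for $[v,w]$ if $v < vs$ or if $v \not\leq ws$.
In \Cref{ex:A2}, the descent~$s_2$ is removable and the descent~$s_1$ is not.
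In this section, $W$ is finite and simply-laced, and our aim is the following theorem.

\begin{theorem}
\label{thm:removable}
  Let $[v,w]$ be a slim interval with $w \neq e$.
  Then~$w$ has a removable descent.
\end{theorem}

Supposing that no descent is removable, we construct a cover $y \prec ys$ in $[v,w]$ whose label is at least as high as the label of every descent of~$y$.
Slimness then produces a lower cover of~$y$ with a strictly higher label.
We begin by showing that this is impossible.

\subsection{Cover labels and descent labels}

\begin{proposition}
\label{prop:domination}
  Let $y \in W$ and $\gamma \in \Eminus{e}{y}$.
  There is a descent~$t$ of~$y$ with
  \[
    -y(\alpha_t) \in \gamma + \Cplus{y}{\wo}.
  \]
  In particular, $\hgt\big(-y(\alpha_t)\big) \geq \hgt(\gamma)$.
\end{proposition}

The statement is modelled on Enomoto's description of cover labels as simple objects in torsion-free classes over preprojective algebras~\cite{Eno21}, with~$t$ playing the role of a simple submodule.
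The proof only uses roots and the following known property of cover labels.

\begin{lemma}
\label{lem:notasum}
  A root $\gamma \in \Eminus{e}{y}$ is not a sum of two roots in $\inv(y)$.
\end{lemma}

\begin{proof}
  Let $\gamma = \eta_1+\eta_2$ with $\eta_1,\eta_2 \in \inv(y)$, and set $y_1 = s_{\eta_1}y$ and $y_2 = s_{\eta_2}y_1$.
  Since $\langle \eta_1,\eta_2 \rangle = -1$, we have $s_\gamma = s_{\eta_1}s_{\eta_2}s_{\eta_1}$.
  The roots
  \[
    y^{-1}(\eta_1), \qquad y_1^{-1}(\eta_2) = y^{-1}(\gamma), \qquad y_2^{-1}(\eta_1) = y^{-1}(\eta_2)
  \]
  are all negative.
  Hence $y > y_1 > y_2 > s_{\eta_1}y_2 = s_\gamma y$, and~$y$ does not cover $s_\gamma y$.
\end{proof}

\begin{proof}[Proof of \Cref{prop:domination}]
  Set $\Gamma = \Phi^+ \setminus \inv(y)$.
  The positive system $\Psi = y(\Phi^-)$ is the disjoint union of $\inv(y)$ and~$-\Gamma$, and its simple roots are the $-y(\alpha_t)$ for $t \in \sref$.
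  Consider
  \[
    D = \{\eta \in \Psi \mid \eta = \gamma + \delta_1 + \dots + \delta_k \text{ for some } k \geq 0 \text{ and } \delta_1,\dots,\delta_k \in \Gamma\}.
  \]
  We claim that
  \begin{equation}
  \label{eq:splitting}
    \eta \in D \text{ and } \eta = \eta_1+\eta_2 \text{ with } \eta_1,\eta_2 \in \Psi \quad\Longrightarrow\quad \eta_1 \in D \text{ or } \eta_2 \in D. \tag{$\ast$}
  \end{equation}
  We use induction on the number~$k$ in an expression $\eta = \gamma+\delta_1+\dots+\delta_k$.
  If one of $\eta_1,\eta_2$ lies in~$-\Gamma$, then the other lies in~$D$.
  So let both lie in $\inv(y)$.
  \Cref{lem:notasum} gives $\eta \neq \gamma$, so that $k \geq 1$ and
  \[
    \langle \eta, \delta_1+\dots+\delta_k \rangle = 2 - \langle \eta,\gamma \rangle > 0.
  \]
  We may thus assume $\langle \eta,\delta_k \rangle > 0$ and, after exchanging~$\eta_1$ and~$\eta_2$ if necessary, $\langle \eta_1,\delta_k \rangle > 0$.
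  As $\delta_k \notin \Psi$, it differs from~$\eta$ and from~$\eta_1$.
  Therefore $\eta-\delta_k$ and $\eta_1-\delta_k$ are roots, and they lie in~$\Psi$ because $-\delta_k \in \Psi$.
  The induction hypothesis applies to
  \[
    \gamma+\delta_1+\dots+\delta_{k-1} = \eta-\delta_k = (\eta_1-\delta_k)+\eta_2
  \]
  and shows that $\eta_2 \in D$ or $\eta_1-\delta_k \in D$.
  In the second case $\eta_1 \in D$, and~\eqref{eq:splitting} follows.

  \medskip

  The set~$D$ contains~$\gamma$.
  By~\eqref{eq:splitting}, an element of~$D$ of least height with respect to~$\Psi$ is a simple root $-y(\alpha_t)$ of~$\Psi$.
  All roots in~$D$ are positive, so~$t$ is a descent of~$y$.
  The containment follows from~\eqref{eq:topcone}, and the inequality holds because the height is non-negative on $\Cplus{y}{\wo}$.
\end{proof}

\subsection{Selecting a cover by the height functional}

\begin{proposition}
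\label{prop:testelement}
  Let $w \neq e$ and suppose that $v \leq ws$ for every descent~$s$ of~$w$.
  Then there are an element~$y$ and a descent~$s$ of~$w$ with $v \leq y \prec ys \leq w$ and
  \[
    \hgt\big(-y(\alpha_t)\big) \leq \hgt\big(y(\alpha_s)\big) \quad\text{for all } t \in \sref.
  \]
\end{proposition}

Let~$J$ be the set of descents of~$w$.
We first order this set.

\begin{lemma}
\label{lem:ordering}
  In the situation of the proposition, $J$ has a total order such that $v \leq wu$ whenever~$u$ is the product of a subset of~$J$ in increasing order.
\end{lemma}

\begin{proof}
  Write $w = p\,w_J$, where~$p$ is shortest in $wW_J$ and~$w_J$ is the longest element of~$W_J$.
  Take~$x_0$ as in \Cref{lem:coset}.
  Left multiplication by~$w_J$ reverses the Bruhat order on~$W_J$.
  For $u \in W_J$, we thus have
  \[
    v \leq wu \quad\Longleftrightarrow\quad x_0 \leq w_Ju \quad\Longleftrightarrow\quad u \leq w_Jx_0.
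  \]
  By assumption, every $s \in J$ satisfies these conditions and therefore occurs in a fixed reduced word for $w_Jx_0$.
  Order~$J$ by first occurrence in this word.
  Every increasing product~$u$ is then a subword of it, so $u \leq w_Jx_0$.
\end{proof}

\begin{proof}[Proof of \Cref{prop:testelement}]
  Fix the order from \Cref{lem:ordering}.
  For $r,t \in J$, write $r \to t$ if~$r$ and~$t$ are adjacent in the Coxeter diagram and~$r$ comes before~$t$.
  Set
  \[
    c(t) = \hgt\big(-w(\alpha_t)\big) \quad\text{for } t \in \sref,
  \]
  which is positive for $t \in J$ and negative otherwise.
  For $t \in J$, define recursively
  \[
    \theta_t = \alpha_t + \sum_{r \to t}\theta_r, \qquad
    \pi(t) = \hgt\big(-w(\theta_t)\big) = c(t) + \sum_{r \to t}\pi(r) > 0.
  \]
  Choose $s \in J$ with~$\pi(s)$ maximal.
  Let $A \subseteq J$ consist of~$s$ and of all elements from which a directed path leads to~$s$.
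  Then $r \to t \in A$ implies $r \in A$.
  Since the Coxeter diagram is a forest, we also have the following two properties.
  \begin{itemize}
    \item Each $t \in A$ has at most one arrow $t \to r$ with $r \in A$, and~$s$ has none.
    \item Each $t \in \sref \setminus A$ is adjacent to at most one element of~$A$.
  \end{itemize}
  Let~$u$ be the increasing product of~$A$ and set $y = wu$.
  We have $v \leq y$ by \Cref{lem:ordering}, and $ys \leq w$ because~$w$ is the maximum of $wW_J$.

  \medskip

  For $t \in A$, let~$u_t$ be the product of the factors of~$u$ that precede~$t$.
  Telescoping gives
  \[
    u_t(\lambda) = \lambda - \sum_{r \in A \text{ before } t} \langle \lambda,\alpha_r \rangle\, u_r(\alpha_r)
  \]
  for every vector~$\lambda$.
  Taking $\lambda = \alpha_t$ shows inductively that $u_t(\alpha_t) = \theta_t$.
  The same telescoping for~$u$ then yields $u(\lambda) = \lambda - \sum_{r \in A}\langle \lambda,\alpha_r \rangle\theta_r$, and hence
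  \begin{equation}
  \label{eq:heights}
    \hgt\big(-y(\alpha_t)\big) = c(t) - \sum_{r \in A}\langle \alpha_t,\alpha_r \rangle\,\pi(r) \quad\text{for all } t \in \sref.
  \end{equation}
  We show that this number is at most~$\pi(s)$.

  \textbf{Case 1:} $t \in A$.
  The right-hand side of~\eqref{eq:heights} equals
  \[
    c(t) - 2\pi(t) + \sum_{r \to t}\pi(r) + \sum_{t \to r \in A}\pi(r) = -\pi(t) + \sum_{t \to r \in A}\pi(r).
  \]
  The last sum has at most one term, so the total is less than~$\pi(s)$.
  For $t = s$ the sum is empty, and we obtain $\hgt(y(\alpha_s)) = \pi(s) > 0$.
  In particular, $y \prec ys$.

  \textbf{Case 2:} $t \in J \setminus A$.
  The right-hand side is $c(t)$, or it is $c(t)+\pi(r)$ for a neighbour $r \in A$ of~$t$.
  In the second situation $r \to t$, as $t \notin A$.
  In both situations it is at most $\pi(t) \leq \pi(s)$.

  \textbf{Case 3:} $t \notin J$.
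  The right-hand side is again $c(t)$ or $c(t)+\pi(r)$ for some $r \in A$.
  It is less than~$\pi(s)$ because $c(t) < 0$.
\end{proof}

The next example shows that~$y$ may have to lie more than one step below~$w$.

\begin{example}[Type $A_5$]
  In one-line notation, let $v = 321654$ and $w = 632541$.
  Then $J = \{s_1,s_2,s_4,s_5\}$ and no descent is removable.
  We have $\hgt(-x(\alpha_i)) = x(i)-x(i+1)$ for every permutation~$x$, so the values of~$c$ are $3,1,-3,1,3$.
  The arrows are $s_1 \to s_2$ and $s_5 \to s_4$, and~$\pi$ has its maximum~$4$ at~$s_2$ and at~$s_4$.
  Choosing $s = s_2$ gives $y = ws_1s_2 = 326541$.
  The label of $y \prec ys_2$ has height~$4$, and the descents of~$y$ have labels of heights $1,1,1,3$.
  For none of the four elements $y = ws$ with $s \in J$ does the inequality of \Cref{prop:testelement} hold with this~$s$.
\end{example}

\subsection{Lower covers in slim intervals}

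\begin{proposition}
\label{prop:cover}
  Let $vs < v \leq y < ys$ with $s \in \sref$, and let $[v,ys]$ be slim.
  Then there is an element $z \prec y$ with $zs < z$.
\end{proposition}

We need that Bruhat order avoids the complete bipartite graph $K_{3,2}$, a result of Brenti, Caselli and Marietti~\cite{BCM06}.
In our setting it follows from the shape of Bruhat cones.

\begin{lemma}
\label{lem:K32}
  Two distinct elements $z,z' \in W$ have at most two common upper covers.
\end{lemma}

\begin{proof}
  Write a common upper cover as $s_\beta z = s_{\beta'}z'$ with $\beta,\beta' \in \Phi^+$.
  Then $\beta \neq \beta'$ and $z'z^{-1} = s_{\beta'}s_\beta$.
  So~$\beta$ lies in the orthogonal complement of the fixed space of $z'z^{-1}$, which is a plane that only depends on~$z$ and~$z'$.
  Among three distinct positive roots in a plane, one is a positive combination of the other two.
  By \Cref{lem:dyer}\ref{it:rays}, this cannot happen in $\Eplus{z}{\wo}$.
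\end{proof}

\begin{proof}[Proof of \Cref{prop:cover}]
  Let~$z$ be maximal among the elements of $[v,y]$ with descent~$s$.
  Then $z < y$.
  Assume that $\ell(y)-\ell(z) \geq 2$.
  Choose $x \leq y$ such that $[z,x]$ has rank two, and let $b_1,b_2$ be the atoms of $[z,x]$.
  By maximality of~$z$, the generator~$s$ is an ascent of $b_1$, $b_2$ and~$x$.
  Hence $b_is \leq xs \leq ys$ by~\eqref{eq:lifting}.

  The interval $[z,b_is]$ has rank two and thus has one atom $a_i \neq b_i$.
  By~\eqref{eq:lifting}, we have $\min\{a_i,a_is\} \leq b_i$.
  As~$a_i$ and~$b_i$ are distinct and of equal length, this means that $a_is \prec a_i$ and $a_is \prec b_i$.
  In particular, $a_1,a_2 \notin \{b_1,b_2\}$.
  Moreover $a_is \neq z$, since~$s$ is an ascent of~$a_is$ and a descent of~$z$.
  If $a_1 = a_2$, then $a_1,b_1,b_2$ are three common upper covers of~$z$ and~$a_1s$, contradicting \Cref{lem:K32}.
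  So $a_1,a_2,b_1,b_2$ are four atoms of the subinterval $[z,xs]$ of rank three, contradicting slimness.
  We conclude that $z \prec y$.
\end{proof}

\begin{proof}[Proof of \Cref{thm:removable}]
  Suppose that $vs < v \leq ws$ for every descent~$s$ of~$w$.
  Take~$y$ and~$s$ from \Cref{prop:testelement} and set $\delta = y(\alpha_s) \in \Phi^+ \setminus \inv(y)$.
  The subinterval $[v,ys]$ is slim, so \Cref{prop:cover} gives a root $\gamma \in \Eminus{e}{y}$ such that~$s$ is a descent of $s_\gamma y$.
  This says that
  \[
    s_\gamma y(\alpha_s) = \delta - \langle \delta,\gamma \rangle\gamma \in \Phi^-.
  \]
  Since $\gamma \in \inv(y)$ differs from~$\delta$, we get $\langle \delta,\gamma \rangle = 1$ and $\hgt(\gamma) > \hgt(\delta)$.
  By \Cref{prop:domination}, some descent~$t$ of~$y$ satisfies
  \[
    \hgt\big(-y(\alpha_t)\big) \geq \hgt(\gamma) > \hgt\big(y(\alpha_s)\big).
  \]
  This contradicts the choice of~$y$ and~$s$.
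\end{proof}

\section{Magic words for Boolean intervals}
\label{sec:magic}

We now use \Cref{thm:removable} to decide for which Coxeter groups \cite[Conjecture~3.3]{Ele26} holds.

\begin{theorem}
\label{thm:main}
  The following are equivalent for a Coxeter system $(W,\sref)$ of finite rank:
  \begin{enumerate}
    \item\label{it:main-a} Every Boolean interval has a magic word.
    \item\label{it:main-b} For every interval $[v,w]$ of rank two, some reduced word for~$w$ contains exactly one reduced word for~$v$.
    \item\label{it:main-c} $W$ is finite and simply-laced.
  \end{enumerate}
\end{theorem}

The positive part is proved in \Cref{sec:construction}, and the proof is completed in \Cref{sec:othertypes}.

\subsection{Constructing magic words}
\label{sec:construction}

The following procedure is our formulation of the recursive search proposed in~\cite[Section~3]{Ele26}.

\begin{algo}
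\label{algo:search}
  The input is an interval $[v,w]$.
  Start with the empty word~$\Q$ and repeat the following steps as long as $w \neq e$.
  \begin{enumerate}[label=(\arabic*)]
    \item Choose a removable descent~$s$ of~$w$. If there is none, report failure.
    \item Replace~$\Q$ by $s\Q$, and replace $[v,w]$ by $[\min\{v,vs\},ws]$.
  \end{enumerate}
  The output is the word~$\Q$.
\end{algo}

\begin{theorem}
\label{thm:algorithm}
  Let~$W$ be finite and simply-laced and let $[v,w]$ be slim.
  For all choices, \Cref{algo:search} reaches $[e,e]$ and returns a reduced word~$\Q$ for~$w$ such that $\SC(\Q,v)$ has a single facet.
  If $[v,w]$ is Boolean, then the possible outputs are exactly its magic words.
\end{theorem}

For such a word~$\Q$, the intersection~\eqref{eq:JScone} has one term, and the brick polyhedron of $\SC(\Q,v)$ from~\cite[Definition~4.1]{JS21} is a translate of the Bruhat cone.
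The theorem also yields the following classification.

\begin{corollary}
\label{cor:classification}
  Let~$W$ be finite and simply-laced.
  An interval is Boolean if and only if it arises from $[e,e]$ by a sequence of steps
  \[
    [x,y] \longmapsto [x,ys] \qquad\text{or}\qquad [x,y] \longmapsto [xs,ys],
  \]
  where $s \in \sref$ is an ascent of~$x$ and of~$y$ with $xs \not\leq y$.
  Moreover, the atom labels of a Boolean interval $[v,w]$ can be ordered as $\beta_1,\dots,\beta_d$ such that
  \[
    [v,w] = \{ s_{\beta_{i_1}} \cdots s_{\beta_{i_k}} v \mid k \geq 0,\ 1 \leq i_1 < \dots < i_k \leq d \}.
  \]
\end{corollary}

We first check that removable descents are the right notion.

\begin{lemma}
\label{lem:lastletter}
  Let $\Q = \Q's$ be a reduced word for~$w$, let $v \leq w$ and set $v' = \min\{v,vs\}$.
  Then $\SC(\Q,v)$ has a single facet if and only if~$s$ is removable for $[v,w]$ and $\SC(\Q',v')$ has a single facet.
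\end{lemma}

\begin{proof}
  We have $v' \leq ws$ by~\eqref{eq:lifting}.
  If $v < vs$, then~$s$ is removable and no reduced word for~$v$ ends in~$s$.
  So~$\Q$ and~$\Q'$ contain the same reduced words for $v = v'$.
  Now let $vs < v$.
  The reduced words for~$v$ in~$\Q$ that use the last position correspond to the reduced words for~$v'$ in~$\Q'$, of which there is at least one.
  Further reduced words for~$v$ exist in~$\Q$ if and only if $v \leq ws$.
\end{proof}

\begin{proof}[Proof of \Cref{thm:algorithm}]
  Let~$s$ be a removable descent for a slim interval $[v,w]$.
  If $v < vs$, then the next interval $[v,ws]$ is a subinterval of $[v,w]$.
  Otherwise $v \not\leq ws$, and the next interval $[vs,ws]$ is isomorphic to $[v,w]$ by \Cref{lem:product}.
  All intervals that occur are therefore slim, and \Cref{thm:removable} shows that the algorithm does not fail.
  By \Cref{lem:lastletter} and induction, its outputs are exactly the reduced words~$\Q$ for~$w$ for which $\SC(\Q,v)$ has a single facet.
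  The last statement follows from \Cref{prop:magic}.
\end{proof}

\begin{proof}[Proof of \Cref{cor:classification}]
  Both steps preserve Boolean intervals by \Cref{lem:product}.
  Conversely, a Boolean interval $[v,w]$ has a magic word~$\Q$ by \Cref{thm:algorithm}.
  If $w \neq e$, write $\Q = \Q's$ and $v' = \min\{v,vs\}$.
  As in the proof of \Cref{prop:magic}, the word~$\Q'$ is magic for $[v',ws]$ and $v's \not\leq ws$.
  So $[v,w]$ arises from the Boolean interval $[v',ws]$ by one step, and the first statement follows by induction.

  Let $I = \{j_1 < \dots < j_d\}$ be the facet of $\SC(\Q,v)$ and set $\beta_i = \mathsf{r}(I,j_i)$.
  By~\eqref{eq:JSrays}, these are the~$d$ atom labels.
  Start with the complement of~$I$ and insert positions of~$I$ from right to left.
  Inserting~$j_i$ multiplies the product from the left by~$s_{\beta_i}$.
  The second statement thus follows from \Cref{prop:magic}\ref{it:bijection}.
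\end{proof}

\subsection{Slim intervals and Kazhdan--Lusztig polynomials}

For a finite Weyl group and $x \leq y$, let $n(x,y)$ be the number of reflections~$r$ with $x < rx \leq y$.
We use Deodhar's inequality and the Carrell--Peterson criterion~\cite{Car94}.
They state that $n(x,y) \geq \ell(y)-\ell(x)$, and that the Kazhdan--Lusztig polynomial $P_{x,y}$ equals~$1$ if and only if $n(z,y) = \ell(y)-\ell(z)$ for all $z \in [x,y]$.

\begin{corollary}
\label{cor:KL}
  Let~$W$ be finite and simply-laced.
  The following are equivalent for an interval $[v,w]$:
  \begin{enumerate}
    \item\label{it:KL-a} $[v,w]$ is slim.
    \item\label{it:KL-b} For every subinterval $[x,y]$, some reduced word for~$y$ contains exactly one reduced word for~$x$.
    \item\label{it:KL-c} $P_{x,y} = 1$ for every subinterval $[x,y]$.
  \end{enumerate}
\end{corollary}

\begin{proof}
  Let~$\Q$ be a reduced word for~$y$ such that $\SC(\Q,x)$ has a single facet~$I$.
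  For a reflection~$r$ with $x \leq ry < y$, the element~$ry$ is obtained by deleting one letter from~$\Q$.
  The remaining word contains a reduced word for~$x$, so the deleted position lies in~$I$.
  Hence
  \begin{equation}
  \label{eq:count}
    \#\{r \text{ a reflection} \mid x \leq ry < y\} \leq |I| = \ell(y)-\ell(x).
  \end{equation}
  \Cref{thm:algorithm} shows that~\ref{it:KL-a} implies~\ref{it:KL-b}.
  The converse follows from~\eqref{eq:count}, which bounds the number of coatoms of an interval of rank three by three.

  Assume~\ref{it:KL-a} and let $[z,y]$ be a subinterval.
  The dual interval $[y\wo,z\wo]$ is slim as well.
  Applying \Cref{thm:algorithm} and~\eqref{eq:count} to it gives $n(z,y) \leq \ell(y)-\ell(z)$.
  Equality holds by Deodhar's inequality, and~\ref{it:KL-c} follows.
  Finally, a subinterval $[x,y]$ of rank three with at least four atoms has $n(x,y) > 3$ and thus $P_{x,y} \neq 1$.
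\end{proof}

\subsection{Obstructions in all other types}
\label{sec:othertypes}

\begin{proposition}
\label{prop:obstruction}
  Let~$W$ be infinite or not simply-laced.
  Then there is an interval $[v,w]$ of rank two such that every reduced word for~$w$ contains at least two reduced words for~$v$.
\end{proposition}

In all cases, the obstruction comes from a dihedral reflection subgroup.

\begin{lemma}
\label{lem:dihedral}
  Let $a,b$ be reflections such that $ab$ has order at least four, possibly infinite, and let $u \in W$ satisfy
  \[
    \ell(au)+1 = \ell(abu) = \ell(bau) = \ell(abau)-1.
  \]
  Then $[v,w] = [au,abau]$ has the property in \Cref{prop:obstruction}.
\end{lemma}

\begin{proof}
  Each of the distinct elements $abu$ and $bau$ differs from~$v$ and from~$w$ by a reflection.
  So $[v,w]$ is Boolean of rank two with these two coatoms.
  Suppose that~$\Q$ is a reduced word for~$w$ such that $\SC(\Q,v)$ has a single facet $\{i < j\}$.
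  Write
  \[
    w = x_1s_ix_2s_jx_3 \quad\text{and}\quad v = x_1x_2x_3,
  \]
  where $x_1,x_2,x_3$ are the products of the three remaining segments of~$\Q$.
  By \Cref{prop:magic}, the coatoms are $c = x_1x_2s_jx_3$ and $c' = x_1s_ix_2x_3$.
  They satisfy $c\,w^{-1}c' = v$.
  Depending on which of them is $abu$, this equation reads $(ab)^3au = au$ or $bu = au$.
  Both are impossible.
\end{proof}

\begin{proof}[Proof of \Cref{prop:obstruction}]
  If $st$ has order at least four for some $s,t \in \sref$, we apply \Cref{lem:dihedral} with $a = s$, $b = t$ and $u = e$.

  Otherwise~$W$ is infinite and simply-laced.
  Its diagram then has an induced subdiagram of affine type $\widetilde A$, $\widetilde D$ or~$\widetilde E$.
  Indeed, a shortest cycle is of type~$\widetilde A$, and a tree that is not of type $A$, $D$ or~$E$ has a subtree of type~$\widetilde D$ or~$\widetilde E$.
  Lower intervals and reduced words do not change when passing to a standard parabolic subgroup.
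  So we may assume that~$W$ is the affine Weyl group of a finite simply-laced root system~$\Phi$.
  It acts simply transitively on the alcoves, and by~\cite[Section~4.5]{Hum90}
  \[
    \ell(g) = \sum_{\beta \in \Phi^+} \big|\lfloor \langle p,\beta \rangle \rfloor\big|
  \]
  for every point~$p$ in the image of the fundamental alcove under~$g$.

  Fix a simple root~$\alpha$ of~$\Phi$.
  Let~$a$ and~$b$ be the reflections in the hyperplanes $\langle \cdot,\alpha \rangle = 0$ and $\langle \cdot,\alpha \rangle = 1$, so that $ba$ is the translation by~$\alpha$.
  As~$a$ permutes $\Phi^+ \setminus \{\alpha\}$, the integers $\langle \alpha,\beta \rangle$ for~$\beta$ in this set sum to zero.
  The function
  \[
    F(p) = \sum_{\beta \in \Phi^+ \setminus \{\alpha\}} \lfloor \langle p,\beta \rangle \rfloor
  \]
  is therefore invariant under~$a$ and under~$ba$.
  Choose a point~$p$ inside an alcove such that $0 < \langle p,\alpha \rangle < 1$ and such that $\langle p,\alpha' \rangle$ is large for all other simple roots~$\alpha'$.
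  Let $u \in W$ map the fundamental alcove to this alcove.
  For $g \in \{a,ab,ba,aba\}$, the vector $g(p)-p$ is a bounded multiple of~$\alpha$.
  Hence $\langle g(p),\beta \rangle > 0$ for all $\beta \in \Phi^+ \setminus \{\alpha\}$, and
  \[
    \ell(gu) = F(p) + \big|\lfloor \langle g(p),\alpha \rangle \rfloor\big|.
  \]
  The second summand equals $1,2,2,3$ for $g = a,ab,ba,aba$, respectively.
  So \Cref{lem:dihedral} applies.
\end{proof}

\begin{example}[Types $B_2$ and $\widetilde A_2$]
  In type~$B_2$, the only reduced word $121$ for $s_1s_2s_1$ contains~$s_1$ twice.
  In type~$\widetilde A_2$, the only reduced word for $s_1s_2s_3s_1s_2$ is $12312$, and it contains both reduced words $121$ and $212$ for $s_1s_2s_1$.
  Both intervals have rank two and are thus Boolean.
\end{example}

\begin{proof}[Proof of \Cref{thm:main}]
  Intervals of rank two are Boolean, so~\ref{it:main-a} implies~\ref{it:main-b}.
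  \Cref{prop:obstruction} shows that~\ref{it:main-b} implies~\ref{it:main-c}.
  Boolean intervals are slim, so~\ref{it:main-c} implies~\ref{it:main-a} by \Cref{thm:algorithm}.
\end{proof}

\begin{remark}
  By \Cref{lem:lastletter}, every run of \Cref{algo:search} fails on the intervals in \Cref{prop:obstruction}.
  So the search, too, succeeds on all Boolean intervals precisely when~$W$ is finite and simply-laced.
  We do not obtain a classification of the Boolean intervals in the remaining Coxeter groups.
\end{remark}

\end{document}
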